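\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\ZZ}{\mathbf Z}
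\newcommand{\QQ}{\mathbf Q}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\whotimes}{\mathbin{\widehat\otimes}}

\title[Finite images of perfectoid spaces]{Finite images of perfectoid spaces are perfectoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite equivalence relation on an affinoid perfectoid space over a
Tate ring, we prove that the invariant functions form a perfectoid ring and
that they cut out the relation.  The quotient is a perfectoid space as soon as
the ring of integral elements satisfies a mild finiteness condition.  No group
action or flatness is assumed, and the characteristic is arbitrary.
Consequently, for a finite surjection of analytic adic spaces over $\ZZ_p$, the
diamond of the source is perfectoid if and only if the diamond of the target
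is.  This is a converse to the theorem of Bhatt and Scholze on finite algebras
over perfectoid rings.  In contrast, the quotient of the unit disc over a
$p$-torsion-free perfectoid ring by a cyclic group need not be adic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Finite quotients are better behaved for perfectoid spaces than for other adic
spaces.  Kedlaya and Liu proved that the invariants of a perfectoid Tate ring
under a finite group are perfectoid~\cite[Theorem~3.3.25]{KL}.  Hansen
constructed perfectoid quotients of spaces covered by invariant
affinoids~\cite[Theorem~1.4]{Hansen}, and Hansen and Johansson proved a global
version for use on Shimura varieties~\cite[Theorem~5.8]{HJ}.  Fu and Sun showed
that the perfectoid hypothesis matters: a sousperfectoid affinoid of
characteristic $p$ can have a cyclic quotient that is not
adic~\cite[Theorem~1.1]{FuSun}.

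These results concern groups, for which orbit sums and products supply
invariant functions.  A general finite surjection, such as a normalization or a
ramified cover that is not flat, is described only by a finite equivalence
relation, and then there is no evident supply of invariants.  For schemes,
Koll\'ar proved that quotients by finite set-theoretic equivalence relations
exist in characteristic $p$, under noetherian finiteness hypotheses, and he
gave examples where they do not exist in characteristic zero~\cite{Kollar}.
Witaszek reduced the mixed characteristic problem to the generic
fibre~\cite{Witaszek}.  In perfectoid geometry, Bhatt and Scholze proved that
perfectoidness ascends along arbitrary finite maps, after
perfectoidization~\cite[Theorem~10.11]{BS}.  We prove that it also descends,
and that finite equivalence relations on affinoid perfectoid spaces are
effective, even over $\QQ_p$.

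We call a morphism of affinoid perfectoid spaces \emph{stratified finite} if it
is finite \'etale over each stratum of a finite Zariski stratification of the
target.  The perfectoidization of any finite algebra has this property
(Proposition~\ref{prop:finite-algebras}).  A \emph{finite equivalence relation}
on an affinoid perfectoid space $X$ is an equivalence relation
$s,t\colon R\rightrightarrows X$, in the category of affinoid perfectoid
spaces, for which $s$ is stratified finite.

\begin{theorem}\label{thm:main}
Let $R$ be a finite equivalence relation on an affinoid perfectoid space
$X=\Spa(B,B^+)$.  Put
\[
 A=\{b\in B:s^*b=t^*b\},\qquad A^+=A\cap B^+,\qquad W=\Spa(A,A^+),
\]
and suppose that $A$ contains a pseudo-uniformizer of $B$.
\begin{enumerate}
\item The ring $A$ is perfectoid, and $A^\flat$ is the ring of invariants in
$B^\flat$.
\item One has $R=X\times_WX$, and every rank-one point of $W$ lifts to $X$.
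\item Suppose that $B^+$ is the integral closure of
$A^+[b_1,\dots,b_m]+B^{\circ\circ}$ for finitely many elements $b_i$.  Then the
$v$-sheaf $X/R$ is a perfectoid space, open in $W$, and it equals $W$ if $m=0$.
It carries the quotient topology and the sheaf of invariant functions.
\end{enumerate}
\end{theorem}

An invariant pseudo-uniformizer exists whenever $X$ and $R$ are defined over a
Tate ring, which need not be perfectoid.  The condition in (3) concerns only
points of higher rank.  It holds, for example, for relations over a
nonarchimedean field on a limit of finite covers of a rigid affinoid.

\begin{theorem}[Finite descent of perfectoidness]\label{thm:descent}
Let $X\to Y$ be a finite surjective morphism of analytic adic spaces over
$\ZZ_p$.  Then $X^\diamond$ is representable by a perfectoid space if and only
if $Y^\diamond$ is.  If the morphism comes from a finite map of Tate--Huber
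pairs, then $X^\diamond$ is affinoid perfectoid if and only if $Y^\diamond$ is.
\end{theorem}

The second assertion is a perfectoid form of Chevalley's theorem on finite
images of affine schemes.  Sheafiness is never used, so both assertions also
hold for pre-adic spaces.

\begin{corollary}[Converse to the Bhatt--Scholze theorem]\label{cor:perfd}
Let $S\to S'$ be a finite map of algebras over an integral perfectoid ring, and
suppose that it is surjective on spectra.  Then $S'_{\perfd}$ is a perfectoid
ring if and only if $S_{\perfd}$ is.
\end{corollary}

The invariant functions are found as follows.  After tilting, we choose an
invariant Zariski closed subset $Z\subset X$ outside which the relation is
finite \'etale.  If $b$ vanishes on $Z$, then the trace
\[
 g(x)=\sum_{y\sim x}b(y)
\]
extends by zero to an invariant function on $X$.  The same sum defines a
null-homotopy of multiplication by $g$ on the descent complex.  Taking $p$th
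roots gives such homotopies for all $g^{1/p^n}$, with a common bound on their
norms.  This makes the part of the descent complex vanishing on $Z$ exact,
with no loss in the norm, and so invariant functions extend from $Z$ to $X$.
The use of roots of traces comes from the usual proof of almost purity in
characteristic $p$, and the induction on closed subsets follows the pattern of
Chevalley's and Koll\'ar's arguments.  Here it has to be carried out without
noetherian induction, and with enough control of norms to survive completion.

We treat equivalence relations only on affinoids, whereas
Theorem~\ref{thm:descent} is global.  The quotient in
Theorem~\ref{thm:main}(3) can be smaller than $W$
(Remark~\ref{rem:not-affinoid}).  Finiteness cannot be weakened to
profiniteness, since the affinoid torus over $\mathbf C_p$ is the quotient of a
perfectoid torus by $\ZZ_p$.

Section~\ref{sec:finite} develops stratified finite morphisms, and
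Section~\ref{sec:traces} contains the trace argument.  Theorem~\ref{thm:main}
is proved in Section~\ref{sec:quotient}, and the descent statements in
Section~\ref{sec:descent}.  At the end we adapt the pinching of Fu and Sun to
show that cyclic quotients already fail for a disc over a perfectoid base.

\section{Stratified finite morphisms}\label{sec:finite}

The prime $p$ is topologically nilpotent in all Tate rings below.  We identify
a perfectoid space with its diamond over $\Spd\ZZ_p$.  The letter $C$ denotes a
complete algebraically closed nonarchimedean field, and $C^+$ an open bounded
valuation subring.

Let $T=\Spa(D,D^+)$ be affinoid perfectoid, with a chosen pseudo-uniformizer
$\varpi$.  We normalize rank-one points by $|\varpi|=1/2$.  They form the
compact Berkovich spectrum $\cM(T)$.  We write $\nm\cdot$ for the supremum norm
on $\cM(T)$ and put $D_{<r}=\{c\in D:\nm c<r\}$.  On the tilt we use
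$|c|=|c^\sharp|$, so that at every rank-one point
\begin{equation}\label{eq:sharp}
 |(a+b)^\sharp-a^\sharp-b^\sharp|\leq|p|\max(|a|,|b|).
\end{equation}
A subset of $T$ is \emph{Zariski closed} if it is the zero locus $V(J)$ of an
ideal.  Such a subset $Z$ is stable under generization and specialization.  We
write $I_Z$ for the ideal of all functions vanishing on it.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] Untilts, $\cO$, and $\cO^+$ satisfy $v$-descent.  On an affinoid
perfectoid space, $H^i_v(\cO^+)$ is almost zero for $i>0$
\cite[Lemma~15.1, Theorem~8.7, Proposition~8.8]{Scholze}.
\item[(F2)] A surjection of qcqs perfectoid spaces is a $v$-cover and a
topological quotient map.  Being finite \'etale is $v$-local on the target
\cite[Lemma~2.5, Proposition~10.11]{Scholze}.
\item[(F3)] A qcqs morphism of perfectoid spaces that is bijective on all
$(C,C^+)$-points is an isomorphism~\cite[Lemma~12.5]{Scholze}.
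\item[(F4)] A Zariski closed subset $Z\subset T$ is an affinoid perfectoid
space with ring $D/I_Z$.  The spaces $T$ and $T^\flat$ have the same Zariski
closed subsets~\cite[Theorem~7.4, Remark~7.5]{BS},
\cite[Theorem~5.8]{Scholze}.
\item[(F5)] For $c\in D$ and $\epsilon>0$, there is $c'\in D^\flat$ with
$|c-c'^\sharp|\leq|p|\max(|c|,\epsilon)$ on $\cM(T)$~\cite[Lemma~2.3.1]{CS}.
\end{enumerate}

\begin{definition}[Stratified finiteness]\label{def:finite}
A morphism $f\colon T'\to T$ of affinoid perfectoid spaces is \emph{stratified
finite} if there are Zariski closed subsets
\[
 T=F_0\supset F_1\supset\dots\supset F_\ell=\varnothing
\]
such that the base change of $f$ to each $F_i\smallsetminus F_{i+1}$ is finite
\'etale.
\end{definition}

This property is stable under base change and invariant under tilting.  Every
map $\Spa(C,C^+)\to T$ factors through one stratum.  Hence $f$ satisfies the
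\emph{valuative criterion}: a lift of the restriction to $\Spa(C,\cO_C)$
extends uniquely to $\Spa(C,C^+)$.

\begin{proposition}[Finite algebras]\label{prop:finite-algebras}
Let $T=\Spa(D,D^+)$ be affinoid perfectoid, let $E$ be a finite $D$-algebra,
and let $E^+$ be the integral closure of $D^+$ in $E$.  Then $T'=\Spd(E,E^+)$
is affinoid perfectoid, and $T'\to T$ is stratified finite.
\end{proposition}

\begin{proof}
The points of $T'$ with values in an affinoid perfectoid $\Spa(P,P^+)$ over $T$
are $\Hom_D(E,P)=\Hom_{D^+}(E^+,P^+)$.  By~\cite[Theorem~10.11]{BS}, the
integral $D^+$-algebra $E^+$ has a universal map to an integral perfectoid
ring.  The generic fibre of the $\varpi$-adic completion of this ring
represents $T'$.

Write $E$ as a quotient of $E_0=D[z_1,\dots,z_k]/(P_1(z_1),\dots,P_k(z_k))$
with monic polynomials $P_i$.  Choose a finite free $D$-algebra $\widetilde D$
of positive rank over which all $P_i$ split.  Then
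$\Spec(E_0\otimes_D\widetilde D)$ is a union of finitely many sections
$\sigma_j$.  For $x\in\Spec D$, let $\nu(x)$ be the number of geometric points
of $\Spec E_0$ over $x$, and let $\delta(x)$ be the number of those lying
outside $\Spec E$.  The conditions $\sigma_i\neq\sigma_j$ and
$\sigma_j\notin\Spec E$ are open on $\Spec\widetilde D$.  Thus $\nu$ and
$\delta$ are lower semicontinuous there, and hence also on $\Spec D$.

Stratify $T$ by the value of $\nu+\delta$.  On each stratum both functions are
locally constant.  Pull back along the $v$-cover defined by $\widetilde D$.
Locally on the pulled-back stratum, sections that are distinct at a given point
stay distinct, and they exhaust the fibres because $\nu$ is constant.  Those
outside $\Spec E$ stay outside, and the others stay inside because $\delta$ is
constant.  By (F3), the pullback of $T'$ is therefore locally a finite disjoint
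union of sections.  Now apply (F2).
\end{proof}

Let $Z\subset T$ be Zariski closed.  We say that
$\varphi\in\cO(T\smallsetminus Z)$ \emph{tends to zero at $Z$} if, for every
$\epsilon>0$, the rank-one points where $|\varphi|\geq\epsilon$ lie in a
compact subset of $\cM(T)$ disjoint from $Z$.

\begin{lemma}[Extension of functions]\label{lem:extension}
Let $T=\Spa(D,D^+)$ be affinoid perfectoid of characteristic $p$, and let $Z$
and $Z'$ be Zariski closed subsets.
\begin{enumerate}
\item The map $D_{<r}\to\cO(Z)_{<r}$ is surjective for every $r>0$.  For
$g\in D$, the ideal $\bigcup_ng^{1/p^n}D$ is dense in $I_{V(g)}$.
\item A function on $T\smallsetminus Z$ that tends to zero at $Z$ is the
restriction of a unique element of $I_Z$.
\item One has $(I_{Z\cap Z'})_{<r}=(I_Z)_{<r}+(I_{Z'})_{<r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be a closed ideal stable under $p$th roots.  The quotient norm on $D/J$
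satisfies $\nm{c^p}=\nm c^p$.  It therefore equals the spectral radius, which
is the supremum norm on $V(J)$~\cite[Theorem~1.3.1]{Berkovich}.  Taking $J=I_Z$
gives the first assertion of (1).  Taking for $J$ the closure of
$\bigcup_ng^{1/p^n}D$ gives the second.

For (2), let $\varphi$ be the function and fix $\epsilon>0$.  By compactness
there are $c_1,\dots,c_k\in I_Z$ such that $\max_j|c_j|>1$ at all rank-one
points where $|\varphi|\geq\epsilon$.  On the rational neighborhood
$\{|c_j|\leq1\text{ for all }j\}$ of $Z$, we then have $|\varphi|<\epsilon$ at
all rank-one points outside $Z$.  The rest of $T$ is covered by the rational
subsets $\{|c_j|\geq1\}$, which miss $Z$.  Thus $\varphi$ is bounded, and after
scaling it is a section of $\cO^+$.  Taking $\epsilon=2^{-n}$ shows that
$\varphi$ extends by zero to a section $\varphi_n$ of $\cO^+/\varpi^n$ on $T$.
By (F1), the compatible sections $\varpi\varphi_n$ lie in $D^+/\varpi^n$.
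Their limit, divided by $\varpi$, is the required element.  It is unique
because elements of $D$ are determined by their values.

For (3), let $c\in(I_{Z\cap Z'})_{<r}$.  On the affinoid perfectoid space
$Z\cup Z'$, the restriction of $c$ to the complement of $Z$ tends to zero at
$Z$.  Extend it by zero, and lift the result to $c_1\in D_{<r}$.  Then
$c_1\in I_Z$ and $c-c_1\in I_{Z'}$.
\end{proof}

In particular, traces extend across $Z$.  Suppose that a morphism
$f\colon T'\to T$ of affinoid perfectoid spaces of characteristic $p$ is finite
\'etale over $T\smallsetminus Z$, and that $c\in\cO(T')$ vanishes on
$f^{-1}(Z)$.  The compact set $\{|c|\geq\epsilon\}$ has image disjoint from
$Z$, so the trace of $c$ tends to zero at $Z$.  We obtain
\begin{equation}\label{eq:trace}
 \Tr_f(c)\in I_Z,\qquad\nm{\Tr_f(c)}\leq\nm c.
\end{equation}

\begin{lemma}[Closed images]\label{lem:closed-images}
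A stratified finite morphism $f\colon T'\to T$ sends Zariski closed subsets to
Zariski closed subsets.
\end{lemma}

\begin{proof}
We may tilt.  Let $Z'\subset T'$ be Zariski closed, and put $G=f(Z')$.  The set
$G$ is stable under generization, and it is stable under specialization by the
valuative criterion.  Thus only rank-one points need to be considered.  We use
induction on the number of strata.  Put $Z=F_1$, so that $G\cap Z$ is Zariski
closed.

Let $x\notin G\cup Z$, and let $d$ be the degree of $f$ at $x$.  Choose
$b\in I_Z$ with $b(x)\neq0$.  By prime avoidance there is $c\in I_{Z'}$ that
vanishes at no point over $x$.  Consider the function on $T\smallsetminus Z$
that equals $b\Nm_f(c)$ on the open and closed locus of degree $d$, and zero
elsewhere.  It tends to zero at $Z$.  Its extension vanishes on $G\cup Z$ but
not at $x$.  Hence $G\cup Z$ is Zariski closed, and we may replace $T$ by it.

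Now let $x\in Z\smallsetminus G$, and choose $a\in I_{G\cap Z}$ with
$a(x)\neq0$.  The rank-one points of $G$ form a compact set, so the restriction
of $a$ to $T\smallsetminus Z=G\smallsetminus Z$ tends to zero at $Z$.  If $a'$
is its extension by zero, then $a-a'$ vanishes on $G$ but not at $x$.
\end{proof}

\section{Traces and invariant functions}\label{sec:traces}

In this section $X=\Spa(B,B^+)$ has characteristic $p$, and $R$ is a finite
equivalence relation on it, with ring of invariants $A$.  We assume only that
some pseudo-uniformizer $u\in B$ satisfies
\begin{equation}\label{eq:normalization}
 |s^*u|=|t^*u|\quad\text{on }\cM(R).
\end{equation}
This weaker hypothesis is the one available after tilting.  A subset
$Z\subset X$ is \emph{invariant} if $s^{-1}(Z)=t^{-1}(Z)$.

\begin{lemma}[An invariant stratification]\label{lem:stratification}
There are invariant Zariski closed subsets
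$X=Z_0\supset\dots\supset Z_\ell=\varnothing$ such that $s$ is finite \'etale
over each $Z_i\smallsetminus Z_{i+1}$.
\end{lemma}

\begin{proof}
Take subsets $F_i$ for $s$ as in Definition~\ref{def:finite}, and put
$Z_i=s(t^{-1}(F_i))$.  These sets are invariant by transitivity and Zariski
closed by Lemma~\ref{lem:closed-images}.  The map
$s\colon t^{-1}(F_i)\to Z_i$ is a $v$-cover.  Let $V$ be the part of its source
lying over $Z_i\smallsetminus Z_{i+1}$, so that
$t(V)\subset F_i\smallsetminus F_{i+1}$.  Equivalent points have the same
equivalence class.  Hence the two pullbacks of $s\colon R\to X$ along
$s,t\colon V\to X$ are isomorphic.  The second is finite \'etale, and (F2)
finishes the proof.
\end{proof}

\begin{definition}[The descent complex]\label{def:complex}
Let $X_n$ be the affinoid perfectoid space of tuples $(x_0,\dots,x_n)$ of
equivalent points, so that $X_0=X$ and $X_1=R$.  Put $B^n=\cO(X_n)$ and
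\[
 (dc)(x_0,\dots,x_{n+1})
 =\sum_i(-1)^ic(x_0,\dots,\widehat{x_i},\dots,x_{n+1}).
\]
We normalize $\cM(X_n)$ by $|u(x_0)|=1/2$.  By \eqref{eq:normalization}, all
projections respect this normalization.  Thus $d$ is $A$-linear and has norm at
most one.  For an invariant Zariski closed subset $V\subset X$, let
$I_V^n\subset B^n$ be the ideal of its inverse image in $X_n$.  These ideals
form a subcomplex.
\end{definition}

Fix a stratification as in Lemma~\ref{lem:stratification}, and put $Z=Z_1$.
The relation restricts to $Z$, where it has fewer strata.  Let $A_Z$ be the
ring of invariants in $\cO(Z)$.  For $b\in I_Z$, formula \eqref{eq:trace}
defines an element $\Tr(b)\in A\cap I_Z$ and $A$-linear maps
$h_b\colon B^n\to I_Z^{n-1}$ of norm at most $\nm b$.  At geometric points
outside $Z$ they are given by
\begin{align*}
 \Tr(b)(x)&=\sum_{y\sim x}b(y),\\
 (h_bc)(x_0,\dots,x_{n-1})&=\sum_{y\sim x_0}b(y)\,c(y,x_0,\dots,x_{n-1}).
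\end{align*}
Comparing values gives
\begin{equation}\label{eq:homotopy}
 \Tr(b)\,c=dh_bc+h_bdc\qquad(c\in B^n),
\end{equation}
where $dh_bc$ is to be read as $\Tr(bc)$ when $n=0$.

\begin{lemma}[Traces separate classes]\label{lem:separate}
Let $x,x'\colon B\to C$ be inequivalent points with $x\notin Z$.  Then
$\Tr(b)(x)\neq\Tr(b)(x')$ for some $b\in I_Z$.  Moreover, the common zero locus
of $\Tr(I_Z)$ is $Z$.
\end{lemma}

\begin{proof}
Choose $b_0\in I_Z$ with $b_0(x)\neq0$.  The map $b\mapsto\Tr(b_0b)(x)$ is a
linear combination of the distinct ring homomorphisms $y\colon B\to C$
equivalent to $x$, and the coefficient of $x$ is nonzero.  The corresponding
map for $x'$ is zero if $x'\in Z$, and otherwise involves a disjoint set of
homomorphisms.  Both assertions follow from the linear independence of
characters.
\end{proof}

\begin{proposition}[Exactness with norms]\label{prop:exact}
For all $r>0$ and $n\geq1$, one has $H^n(B^\bullet_{<r})=0$.  The restriction
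map $A_{<r}\to(A_Z)_{<r}$ is surjective, and the kernel of $A\to A_Z$ is the
closure of $\Tr(I_Z)$.
\end{proposition}

\begin{proof}
Let $\cG=\{\Tr(b):b\in I_Z,\ \nm b\leq1\}$.  This set is stable under products,
since $\Tr$ is $A$-linear.  For an invariant Zariski closed subset $V$, put
\[
 M_V^\bullet=(I_V^\bullet)_{<r}/(I_V^\bullet)_{<r/2}.
\]
We first prove the following statement for $V=V(g_1,\dots,g_k)$ with
$g_j\in\cG$.
\begin{enumerate}
\item[$(*)$] The complex $M_V^\bullet$ is exact in positive degrees, and every
class in $H^0(M_V^\bullet)$ has a representative in $\Tr(I_Z)$.
\end{enumerate}

Suppose that $k=1$, and write $g=g_1=\Tr(b)$ with $\nm b\leq1$.  A cocycle is
represented by $c\in I_V^n$ with $\nm c<r$ and $\nm{dc}<r/2$.  By
Lemma~\ref{lem:extension}(1) we may assume that $c=g^\alpha c'$, with
$c'\in B^n$ and $0<\alpha\in\ZZ[1/p]$.  For any cochain $e$ and any
$\beta=p^{-j}<\alpha$, a pointwise comparison gives
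\[
 \nm{g^{\alpha-\beta}e}
 \leq\nm{g^\alpha e}^{1-\beta/\alpha}\,\nm e^{\beta/\alpha}.
\]
Apply this to $e=c'$ and to $e=dc'$.  For $j$ large, the element
$c''=g^{\alpha-\beta}c'$ satisfies $\nm{c''}<r$ and $\nm{dc''}<r/2$.  In
characteristic $p$ we have $g^\beta=\Tr(b^\beta)$, so \eqref{eq:homotopy} gives
\[
 c=g^\beta c''=dh_{b^\beta}c''+h_{b^\beta}dc''.
\]
The operator $h_{b^\beta}$ has norm at most one and preserves divisibility by
$g^{\alpha-\beta}$.  Hence the last term lies in $(I_V^n)_{<r/2}$.  The other
term is the coboundary of an element of $(I_V^{n-1})_{<r}$ if $n\geq1$, and it
is a trace if $n=0$.  This proves $(*)$ for $k=1$.

For $k>1$, put $V'=V(g_1,\dots,g_{k-1})$ and $V''=V(g_k)$.  Then
$V'\cup V''=V(g_1g_k,\dots,g_{k-1}g_k)$.  Lemma~\ref{lem:extension}(3), applied
on each $X_n$ with radii $r$ and $r/2$, gives an exact sequence
\[
 0\longrightarrow M^\bullet_{V'\cup V''}
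 \longrightarrow M^\bullet_{V'}\oplus M^\bullet_{V''}
 \longrightarrow M^\bullet_V\longrightarrow0.
\]
Its long exact sequence proves $(*)$ by induction on $k$.

Now let $c\in(I_Z^n)_{<r}$ satisfy $dc=0$.  The compact set $\{|c|\geq r/2\}$
lies over $X\smallsetminus Z$.  By Lemma~\ref{lem:separate}, it lies over
$X\smallsetminus V$ for some $V=V(g_1,\dots,g_k)$ as above.  The restriction of
$c$ over $V$ then has norm less than $r/2$, so it lifts to
$c_1\in B^n_{<r/2}$.  Since $Z\subset V$, we have $c_1\in I_Z^n$.  Applying
$(*)$ to $c-c_1$, we find
\[
 c=de+c_2,\qquad e\in(I_Z^{n-1})_{<r},\quad c_2\in(I_Z^n)_{<r/2},
\]
with $de$ replaced by an element of $\Tr(I_Z)$ when $n=0$.  The remainder $c_2$
is again a cocycle.  We repeat the argument with radii $r/2,r/4,\dots$ and sum
the resulting series.  Thus $(I_Z^\bullet)_{<r}$ is exact in positive degrees,
and $\Tr(I_Z)$ is dense in $A\cap I_Z$.

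By Lemma~\ref{lem:extension}(1), the quotient
$B^\bullet_{<r}/(I_Z^\bullet)_{<r}$ is the ball of radius $r$ in the descent
complex of $Z$.  The long exact sequence gives the surjectivity of
$A_{<r}\to(A_Z)_{<r}$.  It also gives the vanishing of $H^n(B^\bullet_{<r})$,
by induction on the number of strata.
\end{proof}

\begin{lemma}[Points of the invariant ring]\label{lem:points}
Two points $B\to C$ that agree on $A$ are equivalent.  If $u\in A$, then every
rank-one point of the Tate ring $A$ lifts to $X$.
\end{lemma}

\begin{proof}
We again use induction on the number of strata.  If one of the two points lies
outside $Z$, apply Lemma~\ref{lem:separate}.  If both lie in $Z$, they agree on
$A_Z$ by Proposition~\ref{prop:exact}, and the induction hypothesis applies.

Let $w$ be a rank-one point of $A$, with completed residue field
$\mathcal H(w)$.  If $w$ kills $\Tr(I_Z)$, then Proposition~\ref{prop:exact}
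shows that it is a point of $A_Z$, and so it lifts to $Z$.  Otherwise choose
$b\in I_Z$ with $\Tr(b)(w)\neq0$.  The bounded $A$-linear map
$c\mapsto\Tr(bc)$ induces a nonzero functional on
$B\whotimes_A\mathcal H(w)$.  This Banach ring is therefore nonzero and has a
point~\cite[Theorem~1.2.1]{Berkovich}, which lifts $w$.
\end{proof}

\section{The perfectoid quotient}\label{sec:quotient}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize absolute values by an invariant pseudo-uniformizer $\varpi$, and let
$A'$ be the ring of invariants in $B^\flat$.  We first find a
pseudo-uniformizer in $A'$.  By (F5) there is $u\in B^\flat$ with
$\nm{u^\sharp-\varpi}<1/2$.  Then $|u|=1/2$ on $\cM(X)$, so $u$ is a
pseudo-uniformizer satisfying \eqref{eq:normalization}.  The invariance of
$\varpi$ and \eqref{eq:sharp} give $\nm{du}<1/2$.  By
Proposition~\ref{prop:exact}, we have $du=de$ for some $e\in B^\flat$ with
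$\nm e<1/2$.  Replacing $u$ by $u-e$, we may assume that $u\in A'$.

The ring $A'$ is now a closed perfect subring of $B^\flat$ containing
$u^{\pm1}$.  It is therefore a perfectoid Tate ring.  Put
$A'^+=A'\cap B^{\flat+}$ and $W'=\Spa(A',A'^+)$.  Two $(C,C^+)$-points of
$X^\flat$ with the same image in $W'$ are equivalent as $(C,\cO_C)$-points, by
Lemma~\ref{lem:points}.  The valuative criterion for $s$ shows that they are
equivalent as $(C,C^+)$-points.  By (F3),
\begin{equation}\label{eq:effective}
 R^\flat=X^\flat\times_{W'}X^\flat.
\end{equation}

Let $\overline X\supset X$ be the affinoid perfectoid space with Tate ring $B$
whose tilted ring of integral elements is the integral closure of
$A'^++B^{\flat\circ\circ}$.  We claim that $\overline X{}^\flat\to W'$ is
surjective.  Given $w\in W'$, lift its rank-one generization to a map
$B^\flat\to C$ by Lemma~\ref{lem:points}.  Any $C^+$ extending the valuation
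ring of $w$ then defines a point of $\overline X{}^\flat$ over $w$.

Thus $\overline X{}^\flat\to W'$ is a $v$-cover.  By \eqref{eq:effective}, its
fibre product with itself has Tate ring $\cO(R)^\flat$.  An untilt of an
affinoid perfectoid space depends only on the Tate ring.  The two pullbacks of
the untilt $B$ therefore agree, both being $\cO(R)$.  By (F1), this untilt
descends to $W'$, and the descended ring is the equalizer of
$B\rightrightarrows\cO(R)$, namely $A$.  Hence $A$ is perfectoid and
$W^\flat=W'$.  This proves (1), and (2) follows from \eqref{eq:effective} and
Lemma~\ref{lem:points}.

The subset $X\subset\overline X$ is a union of fibres of $\overline X\to W$.
Indeed, let $(x,\bar x)$ be a $(C,C^+)$-point of $X\times_W\overline X$.  Its
restriction to $\Spa(C,\cO_C)$ lies in $R$.  The valuative criterion extends
this restriction to a $(C,C^+)$-point of $R$ over $x$.  The target of that
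point is $\bar x$, so $\bar x\in X$.

Under the hypothesis of (3), $X$ is the rational subset of $\overline X$ where
all $|b_i|\leq1$.  Since $\overline X\to W$ is a quotient map, the image $Y$ of
$X$ is open in $W$, and $Y=W$ if $m=0$.  The surjection $X\to Y$ is a $v$-cover
with $X\times_YX=R$.  Therefore $Y=X/R$, and the last assertion follows from
(F1) and (F2).
\end{proof}

\begin{remark}[The quotient need not be affinoid]\label{rem:not-affinoid}
Let $K$ be a perfectoid field of characteristic $p$ with pseudo-uniformizer
$\varpi$.  Take $B=K\langle x^{1/p^\infty},y^{1/p^\infty}\rangle$ and
$B^+=B^\circ$, and identify each point $(a,0)$ with $(a^p,\varpi)$.  This is a
finite equivalence relation, and Theorem~\ref{thm:main}(3) applies to it.  The
reduction of any $F\in A^+$ satisfies $\bar F(x,0)=\bar F(x^p,0)$, so
$\bar F(x,0)$ is constant.  Hence the rank-two point with $y=0$ and $|x|$
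infinitesimally larger than one lies in $\overline X\smallsetminus X$.  It
follows that $X/R$ is a proper open subspace of $W$ with the same global pair
$(A,A^+)$, so it is not affinoid.  This parallels Liu's non-affinoid rigid
space with affinoid normalization~\cite{Liu}.
\end{remark}

\section{Descent along finite surjections}\label{sec:descent}

A map $(A,A^+)\to(B,B^+)$ of Tate--Huber pairs is \emph{finite} if $B$ is a
finite $A$-algebra with its natural topology and $B^+$ is the integral closure
of $A^+$.  Finite morphisms of analytic adic spaces have this form locally on
the target.  In this section the pairs need not be complete or sheafy.  Recall
that $\Spd(A,A^+)$ is a spatial diamond with underlying space
$|\Spa(A,A^+)|$~\cite[Proposition~15.4]{Scholze}.

\begin{proposition}[Affinoid descent]\label{prop:affinoid-descent}
Let $(A,A^+)\to(B,B^+)$ be finite and surjective on adic spectra.  If
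$X=\Spd(B,B^+)$ is affinoid perfectoid, then so is $Y=\Spd(A,A^+)$.
\end{proposition}

\begin{proof}
Write $X=\Spa(D,D^+)$.  The pullback of $X\to Y$ to an affinoid perfectoid
$\Spa(P,P^+)$ is the space attached to the finite $P$-algebra $P\otimes_AB$.
By Proposition~\ref{prop:finite-algebras}, it is affinoid perfectoid and
stratified finite.  It is also surjective.  Thus $X\to Y$ is a $v$-cover,
$R=X\times_YX$ is a finite equivalence relation, and $Y=X/R$.  A
pseudo-uniformizer of $A$ gives an invariant pseudo-uniformizer of $D$.

Let $D_1\subset D^+$ be the integral closure of $A^++D^{\circ\circ}$.  It
contains the image of $B^+$, so there is a map $\Spa(D,D_1)\to X$ restricting
to the identity on $X$.  This forces $D^+=D_1$.  Theorem~\ref{thm:main}(3) now
applies with $m=0$.
\end{proof}

For the global statement we must place an entire fibre inside one affinoid
perfectoid open.  Distinct points of the fibre can have a common generization,
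so their neighborhoods need not be disjoint.  The next lemma glues them.

\begin{lemma}[Gluing along the special fibre]\label{lem:gluing}
Let $T=\Spd(D,D^+)$, and let $f_1,\dots,f_k$ generate the unit ideal of $D^+$.
If each $V_j=\{|f_j|=1\}\subset T$ is affinoid perfectoid, then so is $T$.
\end{lemma}

\begin{proof}
For a nonempty set $J$ of indices, write
$\bigcap_{j\in J}V_j=\Spa(D_J,D_J^+)$.  Normalize absolute values by a
pseudo-uniformizer $\varpi\in D$, and choose $0<\theta<1$ with $|p|\leq\theta$
at all rank-one points.  By \eqref{eq:sharp} and (F5), the map
$c\mapsto c^\sharp$ induces additive isomorphisms
\begin{equation}\label{eq:graded-tilt}
 (D_J^\flat)_{<r}/(D_J^\flat)_{<\theta r}
 \xrightarrow{\ \sim\ }N_J(r):=(D_J)_{<r}/(D_J)_{<\theta r}.
\end{equation}
The ring $D_J[1/f_j]$ is dense in $D_{J\cup\{j\}}$.  By compactness, the norm
of $c\in D_J$ in the latter ring is $\lim_n\nm{f_j^nc}$.  Consequently
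\begin{equation}\label{eq:localization}
 N_{J\cup\{j\}}(r)=N_J(r)[1/f_j].
\end{equation}
The modules $N_J(r)$ thus define a quasi-coherent sheaf on $\Spec D^+$.  Their
\v Cech complex is exact in positive degrees, and its zeroth cohomology $N(r)$
satisfies $N(r)[1/f_j]=N_j(r)$.  Successive approximation using
\eqref{eq:graded-tilt} shows that the \v Cech complex of the groups
$(D_J^\flat)_{<r}$ is also exact in positive degrees.  For $E=\cO(T^\flat)$,
with its supremum norm, we obtain
\[
 E_{<r}/E_{<\theta r}=N(r).
\]

Choose $r$ with $\theta r\leq1/2<r$, and lift the class of $\varpi$ to $E$.
The lift has constant absolute value $1/2$, so it is a topologically nilpotent
unit.  Hence $E$ is a perfectoid Tate ring.  Put $E^+=\cO^+(T^\flat)$.  Taking
instead $\theta r\leq1<r$, we see that every element of $D^+$ is congruent to
some $e^\sharp$, with $e\in E^+$, modulo topologically nilpotent functions.
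Choose such elements $e_j$ for the $f_j$.  By lifting also the coefficients of
a relation $\sum a_jf_j=1$, we see that the $e_j$ generate the unit ideal of
$E^+$.  The subsets $W_j=\{|e_j|=1\}$ therefore cover $\Spa(E,E^+)$, and their
inverse images in $T^\flat$ are the $V_j^\flat$.

It remains to show that $V_j^\flat\to W_j$ is an isomorphism.  The element
$e_j^\sharp-f_j$ acts nilpotently on each $N(r)$.  The argument for
\eqref{eq:localization}, applied to $E$, therefore gives
\[
 \cO(W_j)_{<r}/\cO(W_j)_{<\theta r}=N(r)[1/e_j^\sharp]=N_j(r)
\]
for all $r$.  By completeness, $\cO(W_j)=D_j^\flat$.  For the integral
elements, take $\theta r\leq1<r$.  The images of $D_J^+$ in $N_J(r)$ form a
quasi-coherent subsheaf, because $D_{J\cup\{j\}}^+$ is the completion of
$D_J^+[1/f_j]$.  Thus, for $c\in D_j^{\flat+}$ and $n$ large, $e_j^nc$ differs
from an element of $E^+$ by a topologically nilpotent element.  This proves
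that $\cO^+(W_j)=D_j^{\flat+}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Proposition~\ref{prop:finite-algebras} gives both implications from $Y$ to $X$,
and Proposition~\ref{prop:affinoid-descent} gives the affinoid converse.
Suppose now that $X^\diamond$ is perfectoid.  We may assume that $X\to Y$ comes
from a finite map $(A,A^+)\to(B,B^+)$.  Fix $y\in Y$.  By
Proposition~\ref{prop:affinoid-descent}, it suffices to find a rational
neighborhood $U$ of $y$ whose inverse image $X_U^\diamond$ is affinoid
perfectoid.

Let $\cO_y$ be the local ring at $y$, with maximal ideal $\mathfrak m$ and
valued residue field $(k,k^+)$.  Recall that $\cO_y^+$ is the inverse image of
$k^+$.  Put $B_y=B\otimes_A\cO_y$, and let $B_y^+$ be the integral closure of
$\cO_y^+$ in $B_y$.  Let $L_i$ be the finitely many residue fields of
$B_y/\mathfrak mB_y$, and let $L_i^+$ be the integral closure of $k^+$ in
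$L_i$.  Elements of $\mathfrak mB_y$ are integral over $\mathfrak m$.  It
follows that $B_y^+$ is the inverse image of $\prod L_i^+$ under the surjection
$B_y\to\prod L_i$.  Since $\mathfrak mB_y=\mathfrak mB_y^+$, the kernel of this
surjection lies in the Jacobson radical of $B_y^+$.  The localizations of the
$L_i^+$ at their maximal ideals are the finitely many extensions of $k^+$.
They correspond to the points $x_1,\dots,x_n$ of $X$ over $y$.

For each $j$, choose a rational subset $V_j=\{|a_l|\leq|a_0|\neq0\}$ of $X$
that contains $x_j$ and lies in an affinoid perfectoid open of $X^\diamond$.
Then $V_j^\diamond$ is affinoid perfectoid.  Suppose that $x_j$ is a valuation
on $L_i$.  There is $\bar f_j\in L_i^+$ with $|\bar f_j(x_j)|=1$ and
$\bar f_ja_l/a_0\in L_i^+$ for all $l$.  Lift it to $f_j\in B_y^+$ with zero
image in the other fields.  The $f_j$ generate the unit ideal of $B_y^+$.
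Moreover, a point of $X$ lying over a generization of $y$ belongs to $V_j$ as
soon as it satisfies $|f_j|=1$.

For small $U$, the $f_j$ come from the integral closure of $\cO^+(U)$ in
$B\otimes_A\cO(U)$ and generate its unit ideal.  As $U$ shrinks, the
constructible sets $\{|f_j|=1\}\cap(X_U\smallsetminus V_j)$ have empty
intersection.  By compactness they are empty for some $U$.  Each
$\{|f_j|=1\}\subset X_U$ is then a rational subset of $V_j$, so its diamond is
affinoid perfectoid.  Lemma~\ref{lem:gluing} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perfd}]
Perfectoidization depends only on the derived $p$-completion.  If $S_{\perfd}$
is perfectoid, then so is $S'_{\perfd}$
by~\cite[Proposition~8.13, Theorem~10.11]{BS}.  Conversely, suppose that
$S'_{\perfd}$ is perfectoid.  By its universal property, its generic fibre
represents the diamond generic fibre of $S'$.
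Proposition~\ref{prop:affinoid-descent} then shows that $Y=\Spd(S[1/p],S^+)$ is
affinoid perfectoid, where $S^+$ is the integral closure of the image of $S$.

Choose a $p$-complete arc-cover $S\to P$ with $P$ perfectoid, and let
$P^\bullet$ be the perfectoidization of its \v Cech nerve.  Its terms are
perfectoid, since those of the completed nerve are semiperfectoid, and its
totalization is $S_{\perfd}$~\cite[Corollaries~7.3 and~8.11]{BS}.  There is a
termwise exact sequence
\[
 0\longrightarrow P^\bullet[1/p]^{\circ\circ}\longrightarrow P^\bullet
 \longrightarrow(P^\bullet/p)_{\perf}\longrightarrow0.
\]
The right-hand term has totalization $(S/p)_{\perf}$, by arc-descent.  Equip
$P[1/p]$ with the integral closure of $S^++P[1/p]^{\circ\circ}$.  As in the
proof of Theorem~\ref{thm:main}, the resulting space is a $v$-cover of $Y$,
because all rank-one points lift.  The sheaf $\cO^{\circ\circ}$ is acyclic on
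affinoid perfectoid spaces by (F1).  The left-hand term therefore has
totalization $\cO(Y)^{\circ\circ}$.  Thus $S_{\perfd}$ is concentrated in
degree zero, and it is perfectoid by~\cite[Corollary~8.14]{BS}.
\end{proof}

\subsection*{Failure in relative dimension one}

The example in~\cite{FuSun} has characteristic $p$ and infinitely many
variables.  We borrow its two devices, a pinched monoid and a coefficient
functional, to show that one smooth variable over a perfectoid base is enough.
The example also has no $p$-torsion.

\begin{proposition}[A non-adic quotient of a relative disc]\label{prop:disc}
There are a $p$-torsion-free perfectoid Tate ring $D$ and a root $\zeta\in D$
of the $p$th cyclotomic polynomial with the following property.  The quotient
of $X=\Spa(D\langle T\rangle,D^\circ\langle T\rangle)$ by $T\mapsto\zeta T$,
with the quotient topology and the sheaf of invariant functions, is not an adic
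space.
\end{proposition}

\begin{proof}
Let $K$ be the completion of $\mathbf F_p((\pi))(\pi^{1/p^\infty})$.  Let
$D^\flat$ be the completion, for the Gauss norm, of the $K$-algebra with basis
\[
 x^af^b\qquad(a,b\in\ZZ[1/p];\ \ b>0,\text{ or }b=0\text{ and }a\geq0).
\]
Put $\xi=\sum_{i=0}^{p-1}[1+\pi f]^i\in W(D^{\flat\circ})$.  This element is
congruent to $[\pi f]^{p-1}$ modulo $p$, and it maps to $p$ in
$W(D^{\flat\circ}/D^{\flat\circ\circ})$.  Hence $\xi=[\pi f]^{p-1}+pv$ with $v$
a unit, and $\xi$ defines an untilt $D$.  Put $\zeta=(1+\pi f)^\sharp$.  In $D$
the element $p$ is a unit times $(f^\sharp)^{p-1}$.  Since $f$ is a
nonzerodivisor on $D^\circ/\pi^\sharp=D^{\flat\circ}/\pi$, the ring $D$ has no
$p$-torsion.  The space $X$ is sousperfectoid, hence
adic~\cite[Propositions~6.3.3 and~6.3.4]{SW}.

View $S=\Spa(D,D^\circ)$ as the zero section of $X$, and identify its points
with those of its tilt.  The locus $Z=V(f)$ is the perfectoid unit disc over
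$K$ with coordinate $x$, and $\zeta-1$ vanishes nowhere outside $Z$.  On the
rational subset $S_j=\{|x|\leq|\pi|^{1/p^j}\}$ we have $|f|\leq|x|^n$ for all
$n$, so $f=0$.  Thus $p=0$ and $\zeta=1$ on $S_j$.  Let $z_\rho\in Z$ be the
Gauss point of radius $\rho\leq1$, and let $z\in Z$ be the rank-two point where
$|x|$ is infinitesimally smaller than one.

Let $\Omega\subset S$ be a rational neighborhood of $z$.  We claim that there
is $\rho<1$ such that $z_\rho\in\Omega$ and such that every $a\in\cO(\Omega)$
with $(\zeta-1)a=0$ vanishes at $z_\rho$.  Every neighborhood of $z_1$ contains
the monomial points with $|x|=1$ and $|f|$ positive and sufficiently small.
The function $a$ vanishes at these points, so $a(z_1)=0$.  Write
$\Omega\cap Z=\{|a_i|\leq|a_0|\neq0\}$ with nonzero $a_i\in K[x^{1/p^\infty}]$.
For some $\rho_0<1$, each $a_i$ has a single dominant monomial throughout
$\rho_0\leq|x|<1$.  For $\rho\in[\rho_0,1]$ the points $z_\rho$ then lie in
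$\Omega$, and $\log|c(z_\rho)|$ is convex in $\log\rho$ for every nonzero
$c\in K[x^{1/p^\infty}][1/a_0]$.  The convexity inequality passes to the
completion $\cO(\Omega\cap Z)$.  It gives $a(z_\rho)=0$ for $\rho_0<\rho<1$,
which proves the claim.

Let $q$ be the quotient map, and suppose that $q(z)$ has an affinoid
neighborhood $N$.  Take $\Omega\subset q^{-1}(N)\cap S$ and $\rho$ as in the
claim, and consider the continuous derivation
\[
 \lambda(F)=\frac{\partial F}{\partial T}(z_\rho).
\]
For $F\in\cO(N)$, invariance shows that $\zeta-1$ kills the restriction of
$\partial F/\partial T$ to $\Omega$.  Thus $\lambda$ vanishes on $\cO(N)$.
Choose a rational subset $N'\subset N$ that contains $q(z_\rho)$ and lies over
some $S_j$.  A localization of $\cO(N)$ is dense in $\cO(N')$, so $\lambda$
vanishes on $\cO(N')$ as well.  But the action is trivial over $S_j$.  Hence
$T\in\cO(N')$, and $\lambda(T)=1$ is a contradiction.
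\end{proof}

\end{document}
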